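\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[Singularities of K3 surfaces]{Singularities of quartics and of K3 surfaces of every degree (char=2)}
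\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge 2$ we determine the maximal number of singular points of a normal surface of degree $2n$ in $\PP^{n+1}$ whose minimal resolution is a K3 surface, over an algebraically closed field of characteristic $2$. The maximum is $n+12$ for $n\le 9$, quartics being the case $n=2$. For $n\ge10$ it lies between $18$ and $21$, and it equals $18$ exactly for $n=10,13,22,37,58$. We also determine the maximum for each finite height and for each supersingular K3 surface. These refinements are new already for quartics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A classical problem asks how many singular points a normal projective surface with given invariants can have. For quartics in $\PP^3$, in characteristic $\neq 2$, the answer is $16$. In these characteristics $16$ is also an upper bound for K3 surfaces of any degree \cite{Nik,Pet}.

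From now on the ground field $K$ is algebraically closed of characteristic $2$. Catanese \cite{Cat} proved that a normal quartic has at most $16$ singular points, and found quartics with $14$. Catanese and Sch\"utt showed that $14$ is the maximum \cite{CS2}, and that the maximum is $12$ if the minimal resolution is not a supersingular K3 surface \cite{CS3}. They also showed that the minimal resolution is a K3 surface as soon as there are $13$ singular points. On the other hand, there are K3 double planes with $21$ nodes \cite{DK,Shi}. Both \cite{CS2} and \cite{CS3} ask what happens for the other polarizations. Partial results are given in \cite{CS3}, among them the bound $12$ for Picard number $18\le\rho\le20$.

The purpose of this paper is to find the exact maximum in every degree, for every height and for every Artin invariant.

By a \emph{K3 model of degree $2n$}, $n\ge2$, we mean a nondegenerate normal surface $X\subset\PP^{n+1}$ of degree $2n$ whose minimal resolution $S$ is a K3 surface. We also say that $X$ is a model of $S$. Its singular points are rational double points. Let $\mu(2n)$ be the maximum of $|\Sing(X)|$ over all K3 models of degree $2n$. We prove the following.

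\medskip
\noindent{\bf (I) All degrees} (Theorem \ref{main}). We have $\mu(2n)=n+12$ for $2\le n\le 9$, and for $n\ge10$
\begin{equation}\label{formula}
\mu(2n)=\begin{cases}
21&\text{if $n$ is a square},\\
18&\text{if } n\in\{10,13,22,37,58\},\\
19&\text{for all other $n$ which are prime or twice a prime},\\
20&\text{in the remaining cases.}
\end{cases}
\end{equation}
For instance, the maximum is $15$ for sextics in $\PP^4$ and $16$ for octics in $\PP^5$. The five exceptional values of $n$ come from imaginary quadratic fields of class number two.

\medskip
\noindent{\bf (II) Each supersingular surface} (Theorem \ref{ss}). Every supersingular K3 surface has a model of degree $2n$ with $\mu(2n)$ nodes, except possibly when the Artin invariant is $1$ and $n\equiv2\pmod 4$. In that case the maximum is $13$ for $n=2$. For $n\ge 6$ it is $19$ if $n=xy+yz+zx$ for some positive integers $x,y,z$, and $18$ otherwise.

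\medskip
\noindent{\bf (III) Each finite height} (Theorem \ref{finite}). For surfaces of height $h<\infty$ the maximum is the number $\beta_h$ below, apart from an explicit list of pairs $(n,h)$ for which it is $\beta_h-1$. The last row gives the maximum for quartics.
\begin{equation}\label{table}
\begin{array}{c|cccccccccc}
h&1&2&3&4&5&6&7&8&9&10\\ \hline
\beta_h&12&10&9&8&6&5&4&3&2&1\\
\text{quartics}&12&10&8&7&5&4&3&2&1&0
\end{array}
\end{equation}

\medskip
The upper bounds of \cite{Cat,CS2,CS3} rest on the Gauss map and on genus one fibrations, and we do not use them. Our main observation is that, on a supersingular K3 model with $\nu\ge14$ singular points, the hyperplane class lies in a lattice which, after halving the form, is the Picard lattice of a del Pezzo surface of degree $\nu-12$. Conversely, the supersingular examples all come from the surface of Dolgachev and Kond\=o \cite{DK} and from sublattices of its Picard lattice.

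The use of binary codes follows Nikulin \cite{Nik} and Shimada \cite{Shi}; even sets of $(-2)$-curves in characteristic $2$ are studied in \cite{KKS}. The examples with $21$ nodes are re-embeddings of the known double planes. The examples of finite height are obtained by deformation, using the description of the tangent spaces to the height strata due to van der Geer--Katsura and Ogus \cite{GK,Ogus}.

\subsection{Notation and Preliminaries}

For standard facts on K3 surfaces we refer to \cite{Huy}. A \emph{root} is a vector of square $-2$. The root lattices $\mathsf A_m,\mathsf D_m,\mathsf E_m$ are negative definite, and $\UU$ is the hyperbolic plane. A vector $\kappa$ in a unimodular lattice is \emph{characteristic} if its product with every vector $y$ has the same parity as the square of $y$.

We identify subsets $w\subset\{1,\dots,\nu\}$ with vectors in $\FF_2^\nu$. We call $|w|$ the weight of $w$, and write $\one$ for the whole set. Given vectors $E_1,\dots,E_\nu$, we set $E_w:=\sum_{i\in w}E_i$.

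The height of a K3 surface $S$ is the height $h\in\{1,\dots,10,\infty\}$ of its formal Brauer group. By the Tate conjecture \cite{KMP,IIK}, $h=\infty$ if and only if $\rho(S)=22$, and then $S$ is called supersingular. In this case, by \cite{Art,RS}, $\La=\Pic(S)$ is an even lattice of signature $(1,21)$ such that
\begin{equation}\label{RS}
\La^\vee/\La\cong(\ZZ/2)^{2\s},\qquad v^2\in\ZZ\quad\text{for all } v\in\La^\vee .
\end{equation}
Here $\s\in\{1,\dots,10\}$ is the Artin invariant. These properties determine the lattice up to isometry \cite{RS}, and we denote it by $\La_\s$. In particular $\La_1\cong\UU\oplus\mathsf E_8^2\oplus\mathsf D_4$.

\section{Singular points and the Picard lattice}

\subsection{Very ample divisors}

The following criterion is due to Saint-Donat \cite{SD} in characteristic $\ne2$. We need it in characteristic $2$, also at the singular points, so we give a proof by the vector bundle method of Reider \cite{Rei}.

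\begin{prop}\label{veryample}
Let $H$ be a nef divisor on a K3 surface $S$, with $H^2=2n\ge4$. Let $f\colon S\to X$ be the contraction of the curves orthogonal to $H$, and let $\hol_X(1)$ be the ample line bundle whose pull-back is $H$. Then $\hol_X(1)$ is very ample if and only if $\La=\Pic(S)$ satisfies:
\begin{itemize}
\item[(A1)] there is no $F\in\La$ with $F^2=0$ and $F\cdot H\in\{1,2\}$;
\item[(A2)] if $n=4$, then $H\notin2\La$.
\end{itemize}
\end{prop}

\begin{proof}
Recall that $h^0(H)=\chi(H)=n+2$.

Assume that $\hol_X(1)$ is very ample. An irreducible curve on $S$ of degree $1$ or $2$ maps birationally to a line or a smooth conic, hence is a $(-2)$-curve. By the Hodge index theorem there are finitely many such curves. A class $F$ as in (A1) has $h^0(F)\ge2$ and would produce infinitely many, so (A1) holds.

Suppose that $H=2B$ with $B^2=2$. The net $|B|$ is not composed with a pencil, since the curves of that pencil would have degree at most $2$. Hence the six quadratic monomials in a basis of $H^0(B)$ form a basis of $H^0(H)$. The image of $X$ is then a Veronese surface, of degree $4\neq 8$. So (A2) holds.

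Conversely, assume that $\hol_X(1)$ is not very ample. Then $H^1(\sI_Z(1))\ne0$ for some subscheme $Z\subset X$ of length $2$. Since $\omega_X\cong\hol_X$, Serre duality gives a nonsplit extension
$$0\to\hol_X\to\sG\to\sI_Z(1)\to0,\qquad\chi(\sG)=n+2.$$
Let $\sE:=(f^*\sG)^{\vee\vee}$. This is a vector bundle of rank $2$ with $c_1(\sE)=H-\Delta$, where $\Delta$ is exceptional. In particular $c_1(\sE)^2\le2n$.

Locally over $X$, the bundle $\sE$ is generated by its sections outside a finite set. The singularities being rational, $R^1f_*\sE=0$. Moreover $\sG\subset f_*\sE$ has finite colength. Hence $\chi(\sE)\ge n+2$, and Riemann--Roch gives
$$\chi(\sE^\vee\otimes\sE)=4\chi(\sE)-8-c_1(\sE)^2\ge2n\ge4 .$$
By Serre duality $\sE$ has a nonscalar endomorphism. Subtracting an eigenvalue, we get one of generic rank $1$. Its kernel and the double dual of its image are invertible subsheaves of $\sE$, and their degrees with respect to $H$ add up to $2n$. Saturating the one of larger degree we obtain
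$$0\to\hol_S(A)\to\sE\to\sI_{Z'}(B)\to0,\qquad b:=B\cdot H\le n,$$
with $Z'$ finite.

We claim that $b>0$. Let $X^\circ:=X\setminus(\Sing(X)\cup Z)$. Since $A\cdot H>0$, there is no nonzero map $\hol(A)\to\hol$ on $X^\circ$. So the composition $\hol(A)\to\sG\to\hol(1)$ is nonzero on $X^\circ$, and its divisor of zeros has degree $b$. If $b\le0$, this map is an isomorphism, and we get a retraction $\sG\to\hol$ on $X^\circ$. By normality the retraction extends to $X$ and splits the extension, a contradiction.

Set $B':=H-A=B+\Delta$, so that $B'\cdot H=b$ and $A^2=2n-2b+B'^2$. From $n+2\le\chi(\sE)\le4+\frac12(A^2+B^2)$ we get $B^2+B'^2\ge2b-4$. Let $F$ be the one of $B,B'$ with the larger square. By the Hodge index theorem,
$$b-2\le F^2\le\frac{b^2}{2n}\le\frac b2 .$$
As $F^2$ is even, either $b\in\{1,2\}$ and $F^2=0$, or $b=n=4$, $F^2=2$ and $H=2F$. Thus (A1) or (A2) fails.
\end{proof}

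\subsection{Admissible systems}

\begin{defin}
Let $\La$ be an even lattice of signature $(1,\ast)$. An \emph{admissible system} $(H;E_1,\dots,E_\nu)$ in $\La$, of degree $2n\ge4$ and size $\nu$, consists of a vector $H$ with $H^2=2n$ and of pairwise orthogonal roots $E_i\perp H$, such that (A1) and (A2) hold and
\begin{itemize}
\item[(A3)] no root orthogonal to $H$ has nonzero product with two of the $E_i$.
\end{itemize}
\end{defin}

A system remains admissible if we discard some of the $E_i$, or if we pass to a sublattice containing it.

\begin{cor}\label{dictionary}
A K3 surface $S$ has a model of degree $2n$ with at least $\nu$ singular points if and only if $\Pic(S)$ contains an admissible system of degree $2n$ and size $\nu$.
\end{cor}

\begin{proof}
For $H$ nef and big, the irreducible components of the root system of $H^\perp$ correspond to the singular points of the surface $X$ of Proposition \ref{veryample}. Given a model, choose one exceptional curve over each of $\nu$ singular points. Together with the hyperplane class, these form an admissible system.

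Conversely, given an admissible system, we may assume that $H$ is nef, after applying reflections and possibly $-1$. By Proposition \ref{veryample}, $H$ defines a model. It remains to see that the $E_i$ lie in distinct components of the root system.

Suppose that $E_i,E_j$ lie in the same component. Take a shortest chain of roots $E_i=\gamma_0,\gamma_1,\dots,\gamma_m=E_j$ in $H^\perp$ whose consecutive terms are not orthogonal. If $m\ge3$, we can shorten it by replacing $\gamma_1,\gamma_2$ with the root $\gamma_2+(\gamma_1\cdot\gamma_2)\gamma_1$. So $m=2$, contradicting (A3).
\end{proof}

The \emph{code} of an admissible system is $C:=\{w\in\FF_2^\nu\mid E_w\in2\La\}$. Its weights are divisible by $4$, since $\La$ is even, and differ from $4$, by (A3). If $k=\dim C$, summing the weights of all words gives $8(2^k-1)\le2^{k-1}\nu$. Hence
\begin{equation}\label{code}
k=0\ \text{ if }\nu\le7,\qquad k\le1\ \text{ if }\nu\le11,\qquad k\le2\ \text{ if }\nu\le13 .
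\end{equation}

\subsection{A first bound for finite height}\label{crys}

Let $S$ have finite height $h$. Let $W=W(K)$ be the ring of Witt vectors, and let $\HH:=H^2_{\rm cris}(S/W)$, with Frobenius $\varphi$. We use the following facts from \cite[II.5 and II.7.2]{Ill}.
\begin{itemize}
\item There is a $\varphi$-stable decomposition $\HH=\HH_-\oplus\HH_0\oplus\HH_+$, with ranks $h,22-2h,h$ and slopes $1-\frac1h,1,1+\frac1h$.
\item $\HH_-$ is the Dieudonn\'e module of the formal Brauer group.
\item $\HH_0=L\otimes_{\ZZ_2}W$, where $L:=\ker(\varphi-2)$, and $\Pic(S)\otimes\ZZ_2$ is a primitive sublattice of $L$.
\end{itemize}
For reasons of slope $\HH_0$ is orthogonal to $\HH_\pm$. So $L$ is a unimodular $\ZZ_2$-lattice of rank $22-2h$.

\begin{lemma}\label{first}
An admissible system in $\Pic(S)$ has size $\nu\le\beta_h$, with $\beta_h$ as in \eqref{table}. If $\nu=\beta_h$, then $\dim C=\nu+h-11$, and $H-E_I\in2\Pic(S)$ for some subset $I$.
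\end{lemma}

\begin{proof}
The group $\Pic(S)/2\Pic(S)$ injects into $L/2L$. There $H,E_1,\dots,E_\nu$ span a totally isotropic subspace, whose dimension is at most $11-h$. The $E_i$ alone span a subspace of dimension $\nu-\dim C$. So $\nu-\dim C\le11-h$, and in case of equality $H$ lies in the span of the $E_i$ modulo $2$. By \eqref{code}, this inequality fails for $\nu=\beta_h+1$ and must be an equality for $\nu=\beta_h$.
\end{proof}

\section{Inequalities in the supersingular case}

\subsection{Halving the intersection form}

We set $\langle v,v'\rangle:=\frac12\,v\cdot v'$.

\begin{lemma}\label{halving}
An admissible system in $\La=\La_\s$ is contained in a sublattice of index $2^{11-\s}$ which is an orthogonal sum
$$M=N\oplus\ZZ E_1\oplus\dots\oplus\ZZ E_\nu,\qquad H\in N,$$
where $(N,\langle\,,\rangle)$ is an integral unimodular lattice of signature $(1,21-\nu)$.
\end{lemma}

\begin{proof}
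By \eqref{RS} we have $2\La^\vee\subset\La$, and the intersection form makes $\La/2\La^\vee$ a symplectic $\FF_2$-space of dimension $22-2\s$. The images of $H,E_1,\dots,E_\nu$ lie in a Lagrangian subspace. Let $M$ be its inverse image in $\La$. All products in $M$ are even, and $|\det M|=2^{2\s}\cdot2^{2(11-\s)}=2^{22}$. Thus $(M,\langle\,,\rangle)$ is unimodular. The $E_i$ split off, since $\langle E_i,E_i\rangle=-1$.
\end{proof}

We have $\langle H,H\rangle=n$. Since $\La\subset M^\vee=\frac12M$, every $v\in\La$ can be written with $y\in N$ and $c_i=v\cdot E_i$ as
\begin{equation}\label{coords}
v=\tfrac12\Big(y-\sum c_iE_i\Big);\quad\text{then}\quad 2v^2=\langle y,y\rangle-\sum c_i^2,\quad v\cdot H=\langle y,H\rangle .
\end{equation}

\begin{lemma}\label{char}
Let $(M,\langle\,,\rangle)$ be unimodular of signature $(1,21)$, with a characteristic vector $\kappa$. Let $\La\supset M$ be an overlattice of index $2^{11-\s}$ which is even for the form $v\cdot v'=2\langle v,v'\rangle$. Then $\La$ satisfies \eqref{RS} if and only if $\kappa/2\in\La$.
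\end{lemma}

\begin{proof}
We have $2\La^\vee\subset2M^\vee=M\subset\La$ and $|\det\La|=2^{2\s}$, so the first condition in \eqref{RS} holds. For $v=y/2\in\La^\vee$ we have
$$v^2=\tfrac12\langle y,y\rangle\equiv\tfrac12\langle y,\kappa\rangle=v\cdot(\kappa/2)\pmod\ZZ .$$
So the second condition says that $\kappa/2\in\La^{\vee\vee}=\La$.
\end{proof}

Systems of size $19$ will be governed by the following condition on $n$:
\begin{equation}\label{star}\tag{$*$}
n=2ab-c^2\quad\text{for some integers } a,b>c>0 .
\end{equation}

\begin{prop}\label{bounds}
Consider an admissible system of degree $2n$ and size $\nu$ in $\La_\s$.
\begin{enumerate}
\item $\nu\le\min(21,n+12)$. If $\nu=n+12$, then $H$ is characteristic in $N$.
\item If $\nu=21$, then $n$ is a square.
\item Assume that $\nu\ge20$, or that $\nu=19$ and \eqref{star} fails. Then $n$ is neither a prime nor twice a prime. If moreover $n\equiv2\pmod4$, then $\s\ge2$.
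\item If $n=2$ and $\s=1$, then $\nu\le13$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma \ref{halving} gives $\nu\le21$ and (2). We may assume that $\nu\ge14$, so $k:=21-\nu\le7$. By (A1), no isotropic $y\in N$ has $\langle y,H\rangle=1$.

\medskip
{\bf Step I) A normal form for $H$.}
By the classification of indefinite unimodular lattices, $(N,\langle\,,\rangle)$ is $\UU$ or is diagonal. In the first case, for a suitable basis of isotropic vectors,
\begin{equation}\label{even}
H=af_1+bf_2,\qquad a,b\ge2,\qquad n=2ab .
\end{equation}
In the second case choose an orthogonal basis $\ell,e_1,\dots,e_k$, with norms $1,-1,\dots,-1$, for which $d:=\langle H,\ell\rangle$ is positive and minimal. We may assume that
$$H=d\ell-\sum m_ie_i,\qquad m_1\ge\dots\ge m_k\ge0,$$
and we set $m_i=0$ for $i>k$. Then
\begin{equation}\label{reduced}
d\ge m_1+2,\qquad d\ge m_1+m_2+m_3 .
\end{equation}
The first inequality holds since $d>m_1$ and $\ell-e_1$ is isotropic (for $k=0$, since $n\ge2$). If the second failed, the reflection in $\ell-e_1-e_2-e_3$, or in $\ell-e_1-e_2$ for $k=2$, would decrease $d$.

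\medskip
{\bf Step II) Proof of (1).}
We have to show that $n\ge9-k$. In case \eqref{even} we have $n\ge8$, with equality only for the characteristic vector $2f_1+2f_2$. In the diagonal case let $j\le k$ be the number of nonzero $m_i$. We use \eqref{reduced}.
\begin{itemize}
\item If $j\ge3$, then $n\ge2(m_1m_2+m_1m_3+m_2m_3)-(j-3)m_3^2\ge(9-j)m_3^2$.
\item If $j=2$ and $m_2\ge2$, then $n\ge2m_1m_2\ge8$.
\item If $j\in\{1,2\}$ and $m_2\le1$, then $n\ge4(m_1+1)-m_2\ge9-j$.
\item If $j=0$, then $d\ne2$ by (A2), so $n\ge9$.
\end{itemize}
In all cases $n\ge9-j\ge9-k$. Equality throughout forces $H=3\ell-e_1-\dots-e_k$, which is characteristic.

\medskip
{\bf Step III) Proof of (3).}
Discarding a root if necessary, we may assume that $\nu\in\{19,20\}$. If $\nu=19$, put $c:=d-m_1-m_2\ge0$. Then $n=2(c+m_1)(c+m_2)-c^2$. As \eqref{star} fails, $m_2=0$ or $c=0$. Accordingly $E_{20}:=e_2$ or $E_{20}:=\ell-e_1-e_2$ is a root orthogonal to $H$, and it splits off $N$.

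So in both cases $M=N'\oplus\ZZ E_1\oplus\dots\oplus\ZZ E_{20}$, where $H\in N'$ and $N'$ is unimodular of rank $2$. Steps I and II apply to $N'$. Either $N'\cong\UU$ and $n=2ab$ with $a,b\ge2$, or $n=(d-m_1)(d+m_1)\ge8$ is a product of two integers $\ge2$ of the same parity. Hence $n$ is neither a prime nor twice a prime.

Suppose now that $n\equiv2\pmod4$, so that $N'\cong\UU$, and that $\s=1$. Let $C':=\{w\in\FF_2^{20}\mid E_w\in2\La_1\}$. The subspace $\La_1/M$ of $\frac12M/M\cong N'/2N'\oplus\FF_2^{20}$ has dimension $10$, hence $\dim C'\ge8$. The vector $E_1+\dots+E_{20}$ is characteristic in $M$, hence $\one\in C'$ by Lemma \ref{char}.

A word of weight $4$ would give a root orthogonal to $H$ and meeting at least three of $E_1,\dots,E_{19}$, against (A3). So all words other than $0$ and $\one$ have weight $8$ or $12$. Now
$$800+16(|C'|-2)=\sum_{w\in C'}(20-2|w|)^2=\sum_{i,j=1}^{20}\ \sum_{w\in C'}(-1)^{w_i+w_j}\ge20\,|C'|,$$
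since each inner sum is $0$ or $|C'|$, and is $|C'|$ for $i=j$. Thus $|C'|\le192<2^8$, a contradiction. (This is the Grey--Rankin bound. For $20$ disjoint $(-2)$-curves the nonexistence of such an even set is part of \cite[Theorem 1.1]{KKS}.)

\medskip
{\bf Step IV) Proof of (4).}
Suppose that $n=2$, $\nu=14$, $\s=1$. By Step II, $H=3\ell-e_1-\dots-e_7$, so the orthogonal complement of $H$ in $(N,\langle\,,\rangle)$ is $\mathsf E_7$. Its $63$ pairs of vectors $\pm\alpha$ with $\langle\alpha,\alpha\rangle=-2$ are distinct modulo $2N$. None of them is characteristic, so none is congruent to $H$.

The norm of a class in $N/2N$ is defined modulo $4$, and there are $128$ classes of even norm. These are therefore the classes $0$ and $H+\alpha$, of norm $0$, and the classes $H$ and $\alpha$, of norm $2$.

An element of $\La_1/M$ is represented by a vector $v=\frac12(y-E_w)$, where $y$ can be changed modulo $2N$. By \eqref{coords}, $\langle y,y\rangle\equiv|w|\pmod4$. If $w=\emptyset$ and $y=H+\alpha$, or if $|w|=2$ and $y=H$, then $v$ violates (A1). If $|w|=2$ and $y=\alpha$, then $v$ violates (A3).

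Hence $v\mapsto w$ maps $\La_1/M$ isomorphically onto a $10$-dimensional subspace $C''\subset\FF_2^{14}$ without words of weight $2$. By Lemma \ref{char}, $\one\in C''$. So the unit vectors give $14$ distinct elements of $\FF_2^{14}/C''\cong\FF_2^4$ whose sum is zero. The sum of all $16$ elements of $\FF_2^4$ is also zero. The two remaining elements are then equal, which is absurd.
\end{proof}

\subsection{Binary quadratic forms}

\begin{lemma}\label{arith}
{\rm (i)} An integer $n\equiv2\pmod4$ satisfies \eqref{star} if and only if $n=xy+yz+zx$ for some positive integers $x,y,z$.

{\rm (ii)} Let $n\ge7$ be a prime or twice a prime. Then \eqref{star} fails if and only if $n\in\{10,13,22,37,58\}$.
\end{lemma}

\begin{proof}
Substitute $x=c$, $y=2a-c$, $z=b-c$. Then \eqref{star} says that $n=xy+yz+zx$ with three positive integers, two of which are distinct and of the same parity.

(i) If $xy+yz+zx\equiv2\pmod4$, exactly two of $x,y,z$ are even. Their sum is $\equiv2\pmod4$, so they are distinct.

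(ii) If $n\equiv3\pmod4$, take $(x,y,z)=(1,3,\frac{n-3}4)$. Otherwise $-4n$ is the discriminant of $\QQ(\sqrt{-n})$, and it has two prime divisors. By genus theory the class group has exactly two elements of order $\le2$.

If the class number is larger than $2$, a class of order $>2$ or its inverse gives a reduced form $As^2+2Bst+A't^2$ with $AA'-B^2=n$ and $0<2B<A<A'$. Then $(x,y,z)=(B,A-B,A'-B)$ is a solution with $x<y<z$, and \eqref{star} holds.

If the class number is $2$, there is no such form, so every solution has two equal entries. Write it as $(x,x,z)$. Then $n=x(x+2z)$, which forces $x=1$ and $n\equiv1\pmod4$. So $z$ is even, and \eqref{star} fails.

By the theorem of Baker and Stark \cite{Bak,Sta}, the imaginary quadratic fields of class number $2$ and even discriminant $-4n$ are those with $n=5,6,10,13,22,37,58$.
\end{proof}

\section{Surfaces with many singular points}

\subsection{The plane over $\FF_4$}\label{plane}

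Let $\Pi:=\PP^2(\FF_4)$. In this section, a line of $\Pi$ is one of its $21$ lines, each consisting of $5$ points. Let $S_1$ be the minimal resolution of the double plane
$$z^2=x_0x_1x_2(x_0^3+x_1^3+x_2^3).$$
We use the following facts from \cite{DK}. The surface $S_1$ is a K3 surface with $\Pic(S_1)=\La_1$. It is a finite purely inseparable double cover of the blow-up of $\PP^2$ in $\Pi$. The exceptional curves of the blow-up pull back to $(-2)$-curves $E_p$, $p\in\Pi$. If $\ell$ is the pull-back of $\hol_{\PP^2}(1)$, then over each line $\la$ of $\Pi$ lies a $(-2)$-curve $R_\la=\frac12(\ell-E_\la)$.

Let $M:=\ZZ\ell\oplus\bigoplus_p\ZZ E_p$. Pull-back identifies the Picard lattice of the blow-up with $(M,\langle\,,\rangle)$, and $\kappa:=3\ell-E_\Pi$ is characteristic. By Lemma \ref{char}, $\kappa/2\in\La_1$. By the same lemma, \emph{every subspace of dimension $11-\s$ of $\La_1/M\cong\FF_2^{10}$ which contains $\kappa/2$ defines a sublattice of $\La_1$ isometric to $\La_\s$}.

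Fix a hyperoval $\Omega\subset\Pi$, formed by the five points of a smooth conic and by its nucleus. These six points do not lie on a conic. Every line of $\Pi$ contains $0$ or $2$ of them. So $\Omega$ has $15$ secants, and three of them pass through each point of $\Pi\setminus\Omega$.

For $v=\frac12(a\ell-\sum c_pE_p)\in\La_1$ set $w(v):=\{p\mid c_p\text{ is odd}\}$.

\begin{lemma}\label{words}
If $v\in\La_1\setminus M$, then $|w(v)|\ge5$, and $w(v)$ is not contained in any set $\Omega\cup\{p\}$. If $a$ is odd, then $w(v)$ meets every line of $\Pi$ in an odd number of points.
\end{lemma}

\begin{proof}
Since $v\cdot R_\la\in\ZZ$, we have $|w(v)\cap\la|\equiv a\pmod2$ for every $\la$. If $a$ is odd, $w(v)$ meets all $21$ lines, whereas a set of at most four points, or a set $\Omega\cup\{p\}$, meets at most $20$. If $a$ is even, $w(v)$ contains a point, and a second point on each of the five lines through it. Since $v^2$ is even, $4$ divides $|w(v)|$. So $|w(v)|\ge8$.
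\end{proof}

For $A\subset\Pi$ let $Y_A$ be the blow-up of $\PP^2$ in $A$, with canonical class $K_A$. We regard $N_A:=\Pic(Y_A)$ as a sublattice of $(M,\langle\,,\rangle)$. By Lemma \ref{words}, $N_A$ is primitive in $\La_1$ whenever $A\subset\Omega\cup\{p\}$.

\subsection{Double covers of del Pezzo surfaces}

For $A\subset\Omega$, the surface $Y_A$ is a del Pezzo surface of degree $9-|A|\ge3$.

\begin{prop}\label{delpezzo}
Let $A\subset\Omega$ and $H=-K_A+D$, where $D$ is nef on $Y_A$. Then $H$ and the $E_p$, $p\notin A$, form an admissible system of size $21-|A|$ in $\La_1$, hence in a copy of every $\La_\s$.
\end{prop}

\begin{proof}
Since $H$ is ample on $Y_A$, it is nef on $S_1$ and contracts exactly the curves $E_p$, $p\notin A$. This gives (A3). If $D\neq0$, then $n=\langle H,H\rangle\ge5$. So for $n=4$ we have $H=-K_A$ with $|A|=5$, which is a primitive class, and (A2) holds.

Let $F=\frac12(y-\sum_{p\notin A}c_pE_p)$, with $y\in N_A$, violate (A1). By \eqref{coords}, $\langle y,y\rangle=\sum c_p^2\ge0$ and $\langle y,H\rangle\in\{1,2\}$. So $y$ is a nonzero vector in the closed positive cone, and $\langle y,-K_A\rangle\in\{1,2\}$. Moreover
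\begin{equation}\label{hodge}
(9-|A|)\,\langle y,y\rangle\le\langle y,K_A\rangle^2,\qquad\langle y,y\rangle\equiv\langle y,K_A\rangle\pmod2 .
\end{equation}
Hence $\langle y,K_A\rangle=-2$ and $\langle y,y\rangle=0$. Then $F=y/2$, which lies in $N_A$ by primitivity. But $\langle F,F\rangle=0$ and $\langle F,K_A\rangle=-1$ have different parities, a contradiction.
\end{proof}

Write $f_p:=\ell-E_p$, and let $p,q$ denote distinct points of $A$. Proposition \ref{delpezzo} gives the following admissible systems in every $\La_\s$.
\begin{equation}\label{list}
\begin{array}{l|c|l|c}
n&|A|&D&\text{size}\\ \hline
3\le n\le9&9-n&0&n+12\\
d^2,\ d\ge3&0&(d-3)\ell&21\\
u(u+2m),\ u\ge2,\ m\ge1&1&(u-2)\ell+(m-1)f_p&20\\
2ab-c^2,\ a,b>c>0&2&(c-1)\ell+(a-c-1)f_p&19\\
&&\quad{}+(b-c-1)f_q&\\
6+4t,\ t\ge0&3&tf_p&18\\
13+6t,\ t\ge0&3&\ell+tf_p&18
\end{array}
\end{equation}

\subsection{The case $n\equiv2\pmod4$}

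\begin{prop}\label{further}
There are admissible systems of degree $2n$ and size $\nu$ in $\La_\s$ in the following cases:
\begin{enumerate}
\item $\s\ge2$, $n=2ab$ with $a,b\ge2$, and $\nu=20$;
\item $\s\ge2$, $n=2$ and $\nu=14$;
\item $\s=1$, $n=2$ and $\nu=13$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $A=\{p,q\}\subset\Omega$, and let $\la$ be the line through $p$ and $q$. Take $H:=af_p+bf_q$ and the twenty roots $E_0:=\ell-E_p-E_q$ and $E_r$, $r\notin A$.

The class $H$ is the pull-back of an ample class on $\PP^1\times\PP^1$, and contracts exactly $R_\la$ and the $E_r$, $r\notin A$. Since $2R_\la=E_0-E_{\la\setminus A}$, our twenty roots span a sublattice of index $2$ in the lattice spanned by these curves. Choose $\La_\s\subset\La_1$ as in \ref{plane} with $R_\la\notin\La_\s$. Then, up to sign, the twenty roots are the only roots of $\La_\s$ orthogonal to $H$. So (A3) holds.

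Let $F$ violate (A1), and write it as in \eqref{coords} with $y=sf_p+tf_q$. Then $2st=\sum c_r^2\ge0$ and $sb+ta\in\{1,2\}$. Hence $F=f_p/2$ or $F=f_q/2$, contradicting the primitivity of $N_A$.

\smallskip
(2) Let $A=\Omega\cup\{p\}$ with $p\notin\Omega$. Take $H:=-K_A$ and the fourteen roots $E_r$, $r\notin A$.

The surface $Y_A$ is the blow-up of the smooth cubic surface $Y_\Omega$ in one point. So $-K_A$ is nef, and it contracts exactly the strict transforms of the lines of the cubic through that point. There are at most three such lines, so they are given by the secants $\la_1,\la_2,\la_3$ through $p$. Each $\la_i$ has two points outside $A$. Thus the root system of $H^\perp$ in $\La_1$ is $\mathsf A_1^8\oplus\mathsf A_3^3$, and the $R_{\la_i}$ are the middle curves of the three $\mathsf A_3$.

The classes of $\kappa/2,R_{\la_1},R_{\la_2},R_{\la_3}$ in $\La_1/M$ are independent, because the sets $\Pi,\la_1,\la_2,\la_3$ are. Choose $\La_\s$ inside the kernel of a linear form on $\La_1/M$ which is $0$ on $\kappa/2$ and $1$ on each $R_{\la_i}$. Every root of $H^\perp$ other than the $\pm E_r$ is congruent to some $R_{\la_i}$ modulo $M$, hence is not in $\La_\s$. So (A3) holds.

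Let $F$ violate (A1). By \eqref{hodge}, $\langle y,K_A\rangle=-2$, and either $\langle y,y\rangle=0$ or $y=-K_A$. The first case is excluded as in Proposition \ref{delpezzo}. In the second case $w(F)$ consists of $\Omega$ and three more points. By Lemma \ref{words}, each of the $15$ secants contains one of these three points. But they lie on at most $9$ secants.

\smallskip
(3) Let $\la,\la'$ be two lines of $\Pi$, meeting in $o$, and let $B:=(\la\cup\la')\setminus\{o\}$. Take
$$H:=\ell+E_o+R_\la+R_{\la'}=2\ell-\tfrac12E_B,\qquad H^2=4,$$
and the thirteen roots $E_p$, $p\notin B$. (Compare the characteristic $2$ analogues of desmic quartics in \cite{DK2}.) For $v=\frac12(a\ell-\sum c_pE_p)\in\La_1$ and $\delta:=v\cdot H$ we have
$$\sum_{p\in\Pi}c_p^2=a^2-2v^2,\qquad s:=\sum_{p\in B}c_p=4a-2\delta,\qquad\sum_{p\in B}c_p^2\ge\max\Big(s,\frac{s^2}8\Big).$$

Let $v$ be a root with $\delta=0$ and $a\ge0$. If $a=0$, then $v=\pm E_p$ by Lemma \ref{words}. If $a\ge1$, then $\sum_{p\notin B}c_p^2\le a^2+4-\max(4a,2a^2)\le1$. So (A3) holds.

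Let $v^2=0$ and $\delta\in\{1,2\}$. Then $2a^2\ge(2a-\delta)^2$. So $a=1$, or else $\delta=2$ and $a\in\{2,3\}$.
\begin{itemize}
\item If $a=1$, then $|w(v)|=1$.
\item If $a=2$, then $s=4=\sum c_p^2$, so $|w(v)|=4$.
\item If $a=3$, then $s=8$, and $\sum_{p\in B}(c_p-1)^2$ is even and at most $1$. So $c_p=1$ on $B$, and $|w(v-H)|=1$.
\end{itemize}
Each case contradicts Lemma \ref{words}. So (A1) holds.
\end{proof}

\subsection{The maximal number of singular points}

We can now combine the inequalities with the constructions.

\begin{theorem}\label{main}
We have $\mu(2n)=n+12$ for $2\le n\le9$, and $\mu(2n)$ is given by \eqref{formula} for $n\ge10$. Moreover, let $X$ be a K3 model of degree $2n$.
\begin{enumerate}
\item If $|\Sing(X)|\ge13$, the minimal resolution of $X$ is supersingular.
\item If $|\Sing(X)|=n+12$, all singular points of $X$ are nodes.
\end{enumerate}
\end{theorem}

\begin{proof}
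We use Corollary \ref{dictionary} throughout. Lemma \ref{first} gives (1). The upper bounds then follow from Proposition \ref{bounds} and Lemma \ref{arith}(ii).

For $n=2$ the bound is attained by Proposition \ref{further}(2), and for $3\le n\le9$ by the first row of \eqref{list}. Let $n\ge10$. Squares are covered by the second row, and the five exceptional values by the last two rows. The other values which are prime or twice a prime are covered by the fourth row and Lemma \ref{arith}(ii). Any remaining $n\not\equiv2\pmod4$ is a product of two distinct integers $\ge2$ of the same parity, as in the third row. Any remaining $n\equiv2\pmod4$ is covered by Proposition \ref{further}(1). Here we use that supersingular K3 surfaces with $\s=2$ exist over $K$ \cite{RS,Shi}.

To prove (2), choose an exceptional curve $E_i$ over each singular point. By Proposition \ref{bounds}(1), $H$ is characteristic in $N$. So \eqref{coords} shows that $\sum_i v\cdot E_i$ is even for every $v\perp H$. If some singular point were not a node, there would be an exceptional curve $v$ for which this sum is $1$.
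\end{proof}

\begin{theorem}\label{ss}
Let $S$ be a supersingular K3 surface with Artin invariant $\s$, and let $\mu_S(2n)$ be the maximal number of singular points of a model of $S$ of degree $2n$.
\begin{enumerate}
\item If $\s\ge2$ or $n\not\equiv2\pmod4$, then $\mu_S(2n)=\mu(2n)$, and the maximum is attained by a model having only nodes.
\item If $\s=1$, then $\mu_S(4)=13$.
\item If $\s=1$, $n\equiv2\pmod4$ and $n\ge6$, then $\mu_S(2n)=19$ if $n=xy+yz+zx$ for some positive integers $x,y,z$, and $\mu_S(2n)=18$ otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The systems used in the proof of Theorem \ref{main} exist in every $\La_\s$, except those of Proposition \ref{further}, which require $\s\ge2$ and were used only for $n\equiv2\pmod4$. In each of them the only roots orthogonal to $H$ are the $\pm E_i$.

(2) This follows from Propositions \ref{bounds}(4) and \ref{further}(3).

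(3) Combine Proposition \ref{bounds}(3) and Lemma \ref{arith}(i) with the fourth and fifth rows of \eqref{list}.
\end{proof}

\begin{rem}
By Borwein and Choi \cite{BC}, the value $18$ occurs in (3) exactly for
$$n=6,10,18,22,30,42,58,70,78,102,130,190,210,330,462$$
and for at most one more $n$, which does not exist under the generalized Riemann hypothesis.
\end{rem}

\section{Surfaces of finite height}

Let $\mu_h(2n)$ be the maximal number of singular points of a K3 model of degree $2n$ whose minimal resolution has height $h$.

\begin{theorem}\label{finite}
Let $n\ge2$ and $1\le h\le10$. Then $\mu_h(2n)=\beta_h$, with $\beta_h$ as in \eqref{table}, except in the following cases, where $\mu_h(2n)=\beta_h-1$:
\begin{itemize}
\item[(a)] $n=2$ and $h\ge3$;
\item[(b)] $h=4$ and $n$ is odd;
\item[(c)] $h\ge8$, and either $n=4$ or $n$ is not a sum of $11-h$ squares in $\QQ_2$.
\end{itemize}
The maximum is always attained by a model having only nodes.
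\end{theorem}

The proof occupies the rest of the paper.

\subsection{The exceptional cases}

We keep the notation of \ref{crys}. The next lemma is a standard application of $p$-adic Hodge theory; see \cite{IIK} for related integral statements.

\begin{lemma}\label{split}
$L\otimes\QQ_2$ is an orthogonal sum of $11-h$ hyperbolic planes.
\end{lemma}

\begin{proof}
By \cite{Del}, $S$ lifts to a projective K3 surface over a finite extension of $W$. Let $V$ be the second \'etale cohomology group, with coefficients in $\QQ_2(1)$, of the geometric generic fibre. As a quadratic space $V\cong(\UU^3\oplus\mathsf E_8^2)\otimes\QQ_2$. This is a sum of hyperbolic planes, since $\mathsf E_8\cong\UU^4$ over $\ZZ_2$.

By the comparison theorem \cite{Tsu}, $V$ is a crystalline Galois representation with filtered module $D=\HH[\frac12](1)$, compatibly with the cup product. The summands $D_-,D_0,D_+$ have slopes $-\frac1h,0,\frac1h$. The filtration has jumps $-1,0,1$, with multiplicities $1,20,1$.

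The Newton number of $D_-$ is $-1$, and its Hodge number is at least $-1$. By weak admissibility of $D$ the two are equal. So $D_-$ is a weakly admissible subobject of an admissible module, and it corresponds to a subrepresentation $V_-\subset V$ \cite{Fon}. This is totally isotropic, as $D_-$ is.

The module $D_-^\perp/D_-\cong D_0$ has slope $0$ and trivial filtration. Hence $V_-^\perp/V_-$ is isometric to the space of Frobenius invariants of $D_0$, which is $L\otimes\QQ_2$. So $L\otimes\QQ_2$ is Witt equivalent to $V$.
\end{proof}

\begin{prop}\label{exceptions}
In the cases {\rm (a), (b), (c)}, a K3 surface of height $h$ has no admissible system of degree $2n$ and size $\beta_h$.
\end{prop}

\begin{proof}
Consider an admissible system of size $\nu=\beta_h$, with $h\ge3$. By Lemma \ref{first}, $G:=\frac12(H-E_I)\in\Pic(S)$ for some $I$. We have $G^2=\frac12(n-|I|)$ and $G\cdot H=n$. So $|I|\equiv n\pmod4$, and (A1) excludes $n=|I|=2$.

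Let $h\in\{3,4\}$. Then $C=\{0,w\}$ with $|w|=8$, and $|I\cap w|=G\cdot E_w$ is even. If $h=4$, then $w=\one$, so $n$ is even. If $n=2$, then $|I|$ is even and at most one index lies outside $w$, so $I\subset w$. Replacing $I$ by $w\setminus I$ if necessary, we get $|I|=2$, which is excluded.

Let $h\ge5$, so that $\nu=11-h$ and $C=0$. Let $T$ be the orthogonal complement of the $E_i$ in $L$, with the form $\langle\,,\rangle$. By Lemma \ref{split} and Witt cancellation, $T\otimes\QQ_2$ has an orthonormal basis. Hence $n=\langle H,H\rangle$ is a sum of $\nu$ squares in $\QQ_2$. If $n=4$ and $\nu\le3$, then $I=\emptyset$, contradicting (A2).

There remains the case $n=2$, $h\ge5$. Here necessarily $|I|=\nu=6$. The $E_i$ span a subspace of $L/2L$ which is its own orthogonal complement. So for each $t\in T$ there is a subset $J(t)$ with $t-E_{J(t)}\in2L$. Multiplying two such vectors we find
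$$\langle t,t'\rangle\equiv|J(t)\cap J(t')|\pmod{2\ZZ_2}.$$
In particular $T$ is integral. It is unimodular, since the span of the $E_i$ is primitive in $L$ and has determinant $2^6$. Since $J(H)=\one$, the vector $H$ is characteristic in $T$.

In a unimodular $\ZZ_2$-lattice, the norm of a characteristic vector is congruent modulo $8$ to the oddity, which depends only on the quadratic space over $\QQ_2$ \cite[Chapter 15, \S5]{CoS}. For a sum of six squares the oddity is $6$. But $\langle H,H\rangle=2$, a contradiction.
\end{proof}

\subsection{Deforming a supersingular surface}

The following tangent space computation goes back to \cite{Art,GK,Ogus}. We include a proof, which has no restriction on the characteristic.

\begin{lemma}\label{tangent}
Consider a projective family of K3 surfaces of constant height $h$ over a smooth variety $Z$. Let $b\in Z$ be a closed point such that the Kodaira--Spencer map at $b$ is injective and all line bundles on the fibre $S_b$ extend to the family.
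\begin{enumerate}
\item If $h=\infty$, then $\dim Z\le\s(S_b)-1$.
\item If $h<\infty$, then $\dim Z\le21-h-\rho(S_b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the second de Rham cohomology bundle, with its Gauss--Manin connection $\nabla$ and its Hodge filtration $\sF^2\subset\sF^1=(\sF^2)^\perp$. Let $\omega$ be a local generator of $\sF^2$. The map $\theta\mapsto\nabla_\theta\omega$ embeds $T_bZ$ in $(\sF^1/\sF^2)_b$, a space of dimension $20$ with a perfect pairing. If $u$ is a section of $\sF^1$ whose derivatives lie in $\sF^1$, then differentiating $u\cdot\omega=0$ shows that $u(b)$ is orthogonal to $T_bZ$. This applies to the Chern classes of line bundles.

(1) The submodule $\Pic(S_b)\otimes W\subset H^2_{\rm cris}(S_b/W)$ has colength $\s$. So the Chern classes span a subspace of dimension at least $22-\s$ in $\sF^1_b$, and at least $21-\s$ in $(\sF^1/\sF^2)_b$.

(2) Let $\sG_0\subset\sG_1$ be the conjugate filtration, of ranks $1$ and $21$. It is horizontal. The inverse Cartier operator is a horizontal isomorphism $\Phi\colon{\rm Fr}_Z^*(\sF^1/\sF^2)\to\sG_1/\sG_0$, the source having its canonical connection \cite{Katz}.

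At any closed point, the Dieudonn\'e module $\HH_-$ has a basis $u_1,\dots,u_h$ with $\varphi u_i=2u_{i+1}$ for $i<h$, and $\varphi u_h=u_1$. By the theorem of Mazur and Ogus \cite[Theorem 8.26]{BO}, the fibre of $\sF^j$ is the image of $\varphi^{-1}(2^j\HH)$ in $\HH/2\HH$, the fibre of $\sG_0$ is the image of $\varphi(\HH)$, and $\Phi$ is induced by $\varphi/2$. So $u_1$ spans $\sG_0$, the vectors $u_1,\dots,u_{h-1}$ lie in $\sF^1$, and $\sF^2$ lies in $\HH_+/2\HH_+$.

We can therefore define subbundles $\sV_i\subset\sF^1$, for $1\le i\le h-1$, by
$$\sV_1:=\sG_0,\qquad\sV_{i+1}/\sG_0:=\Phi({\rm Fr}_Z^*\sV_i).$$
Indeed, by induction each fibre of $\sV_i$ is spanned by $u_1,\dots,u_i$. These subbundles are horizontal. Hence $u_1,\dots,u_{h-1}$ are orthogonal to $T_bZ$. The Chern classes span a subspace of dimension $\rho(S_b)$ of $\HH_0/2\HH_0$. Altogether we have $h-1+\rho(S_b)$ vectors orthogonal to $T_bZ$, and they are independent modulo $\sF^2$.
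\end{proof}

\begin{prop}\label{deform}
Let $P$ be a primitive sublattice of $\La_1$ of signature $(1,r-1)$, such that $P\otimes\ZZ_2$ contains $\UU^s\otimes\ZZ_2$. Let $1\le h\le\min(10,11-r+s)$. If $K$ is uncountable, there is a K3 surface of height $h$ with Picard lattice $P$.
\end{prop}

\begin{proof}
Identify $\La_1$ with $\Pic(S_1)$ in such a way that some primitive class in $P$ of positive square is nef. Primitively quasi-polarized K3 surfaces of given degree form a Deligne--Mumford stack of finite type over $\ZZ$ \cite[Proposition 2.1]{Mau}, and the relative Picard space over this stack is unramified. Taking an \'etale chart of a fibre power of the Picard space, we obtain an algebraic family which induces the universal deformation of $S_1$ together with the line bundles in $P$. Its Kodaira--Spencer map is injective everywhere.

The deformation space of a K3 surface is smooth of dimension $20$, and each line bundle imposes one equation \cite{Del}. The locus where the height is at least $h$ is locally defined by $h-1$ equations \cite{Art,GK}. Let $Z$ be an irreducible component of this locus through the point $S_1$, with its reduced structure. Then
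\begin{equation}\label{dim}
\dim Z\ge21-r-h\ge10-s .
\end{equation}
Let $b\in Z$ be very general. The relative Picard space is unramified and has countably many components. So all line bundles on $S_b$ extend over an \'etale neighbourhood of $b$ in $Z$, and Lemma \ref{tangent} applies. Moreover, specialization from the generic point embeds $\Pic(S_b)$ in $\La_1$, compatibly with $P$.

Suppose that $S_b$ is supersingular, with Artin invariant $\s$. Over $\ZZ_2$ we can write $\La_\s=\UU^s\oplus\La'$, and \eqref{RS} gives $\s\le11-s$. If equality holds, then by \eqref{RS} the lattice $(\La',\langle\,,\rangle)$ is even and unimodular, so its Witt index is at least $\s-1$. The Witt index of $\La_\s\otimes\QQ_2$ is then at least $10$. But by \ref{plane} this space is isometric to $\La_1\otimes\QQ_2\cong(\UU^9\oplus\mathsf D_4)\otimes\QQ_2$, and $\mathsf D_4\otimes\QQ_2$ is anisotropic. Hence $\s\le10-s$, and Lemma \ref{tangent}(1) contradicts \eqref{dim}.

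So $S_b$ has finite height $h'\ge h$ and Picard number $\rho\ge r$. Lemma \ref{tangent}(2) and \eqref{dim} force $h'=h$ and $\rho=r$. Since $P$ is primitive in $\La_1$, we get $\Pic(S_b)=P$.
\end{proof}

\subsection{End of the proof of Theorem \ref{finite}}

The upper bounds are Lemma \ref{first} and Proposition \ref{exceptions}. For existence we may assume that $K$ is uncountable. Indeed, a model over an extension of $K$ spreads out, with its resolution, over a $K$-variety, and the general closed fibre has the same height and the same number of nodes.

Let $\nu$ be the asserted value of $\mu_h(2n)$. By Corollary \ref{dictionary} it suffices to find a lattice $P$ to which Proposition \ref{deform} applies, with an admissible system of size $\nu$ whose only roots orthogonal to $H$ are the $\pm E_i$.

\medskip
{\bf Step I) Definition of $P$.}
We start from the orthogonal sum
$$P_0:=\ZZ H'\oplus\ZZ E_1\oplus\dots\oplus\ZZ E_\nu,\qquad H'^2=2n',\quad E_i^2=-2,$$
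and we put $H:=2^aH'$, where $n=4^an'$. Unless stated otherwise, $a=0$.

If $\nu=10-h$, we take $P:=P_0$ and $s:=0$. In the other cases we choose a code $C$ whose nonzero words have weight $8$, and a set $I\notin C$ with $|I|\equiv n'\pmod4$ which meets each word of $C$ in an even number of points. We set
$$G:=\tfrac12(H'-E_I),\qquad P:=P_0+\ZZ G+\sum_{w\in C}\ZZ\,\tfrac12E_w,\qquad s:=\dim C+1 .$$
This is an even lattice. The choices are the following.

\smallskip
\emph{The case $\nu=11-h$.} Take $C=0$. If $n=2$, so that $\nu\in\{7,8\}$, take $|I|=6$. If $n=4$, so that $\nu\ge4$, take $|I|=4$. Otherwise choose $a$ with $4\nmid n'$, and take $|I|\in\{1,2,3\}$.

If $\nu\le3$, then $n$ is a sum of $\nu$ squares in $\QQ_2$. Rescaling, we see that $n'$ is the sum of the squares of the coordinates of a primitive vector of $\ZZ_2^\nu$. Exactly $|I|$ of these coordinates are odd. So in all cases $|I|\le\nu$, and $n'\equiv\nu\pmod8$ if $|I|=\nu$.

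\smallskip
\emph{The cases $(h,\nu)=(1,12),(2,10),(3,9),(4,8)$.} Divide the indices into the blocks $B_1=\{1,\dots,4\}$, $B_2=\{5,\dots,8\}$ and $B_3=\{9,\dots,\nu\}$. Let $C$ be generated by $B_1\cup B_2$, and for $h=1$ also by $B_2\cup B_3$. Choose $I$ with $(|I\cap B_1|,|I\cap B_2|,|I\cap B_3|)$ as follows.
$$\begin{array}{c|cccc}
n\bmod4&0&1&2&3\\ \hline
h=1,2&(2,2,0)&(3,1,1)&(2,2,2)&(1,1,1)\\
h=3&(2,2,0)&(3,1,1)&(1,1,0)&(1,1,1)\\
h=4&(2,2,0)&&(1,1,0)&
\end{array}$$
Here $n\ne2$ for $h=3,4$, and $n$ is even for $h=4$.

In every case $P$ has rank $r=\nu+1$, and $h=11-r+s$.

\medskip
{\bf Step II) The system is admissible.}
The lattice $H^\perp$ is generated by the $E_i$ and the $\frac12E_w$, $w\in C$. So its only roots are the $\pm E_i$, and (A3) holds. If $n=4$, then $a=0$, and $H\notin2P$ because $P=P_0$ or $I\notin C$. So (A2) holds.

All products with $H$ are divisible by $2^an'$, and by $2n$ if $P=P_0$. This gives (A1), unless $n=2$ and $P\ne P_0$. In that case a vector violating (A1) would have the form $\frac12(H\pm E_i\pm E_j)$. This is impossible, since all elements of $I+C$ then have weight $6$.

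\medskip
{\bf Step III) $P\otimes\ZZ_2$ contains $\UU^s\otimes\ZZ_2$.}
Assume $s>0$, and give $P/2P$ the quadratic form $q(v)=v^2/2$. It suffices to find a subspace of dimension $s$ on which $q$ vanishes and which meets the radical of the bilinear form trivially. Indeed, such a subspace lies in a sum of $s$ hyperbolic planes, and these lift to $\ZZ_2$ by Hensel's lemma.

Let $\tilde C:=C+\FF_2I$, a space of dimension $s$. The vectors $E_J$ with $|J|$ even form a subspace on which $q=0$, and
$$E_J\cdot G=|J\cap I|,\qquad E_J\cdot\tfrac12E_w=-|J\cap w| .$$
If $\one\notin\tilde C$, every linear form on $\tilde C$ is given by a set $J$ of even weight. We take $s$ such sets giving independent linear forms.

If $\one\in\tilde C$, we get $s-1$ vectors in this way, and we add one more vector $g$. Either $(h,\nu)=(4,8)$ and $g:=\frac12E_\one$, or $C=0$, $I=\one$ and $g:=G$. By Step I we have $q(g)=0$ in both cases. Moreover $g\cdot E_J\equiv|J|\pmod2$ for every $J$. So $q$ vanishes on the enlarged subspace, and its new elements have odd product with $E_1$.

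\medskip
{\bf Step IV) $P$ embeds primitively in $\La_1$.}
It suffices to find a primitive embedding over $\ZZ_p$ for each prime $p$. Indeed, $P$ then embeds in $\La_1\otimes\QQ$ by Hasse--Minkowski. By Witt's extension theorem we can modify $\La_1$ at finitely many primes, within its genus, so that it contains $P$ primitively. The new lattice is even and satisfies \eqref{RS}, so it is isometric to $\La_1$.

We use the fact that an even $\ZZ_p$-lattice of rank $t$ embeds primitively in $\UU^t\otimes\ZZ_p$.

For $p$ odd, $P\otimes\ZZ_p=P_0\otimes\ZZ_p$. The span of the $E_i$ is unimodular of rank at most $12$, so it embeds in the unimodular lattice $\La_1\otimes\ZZ_p$. Its orthogonal complement contains a hyperbolic plane, into which we embed $\ZZ_pH'$.

Over $\ZZ_2$ we have $\La_1\cong\UU^9\oplus\mathsf D_4$, and $P\cong\UU^s\oplus P'$ with $P'$ of rank $r-2s$. So $P$ embeds primitively in $\UU^{r-s}=\UU^{11-h}$, which suffices for $h\ge2$.

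Let $h=1$, so that $s=3$ and $P'$ has rank $7$. Since $\one\notin\tilde C$, there is a set $J$ of odd weight orthogonal to $\tilde C$. The vector $E_J$ has even product with all of $P$, so its component in $\UU^3$ is divisible by $2$. Its component $v\in P'$ therefore has $v^2\equiv2\pmod4$ and even product with all of $P'$. Hence $P'=\ZZ_2v\oplus P''$, with $P''$ of rank $6$. We embed $\UU^3\oplus P''$ primitively in $\UU^9$. Finally $\ZZ_2v$ embeds in $\mathsf D_4\otimes\ZZ_2$, since $\mathsf D_4$ represents every negative even integer, and this embedding is primitive because $v^2\equiv2\pmod 4$.

Thus Proposition \ref{deform} applies to $P$, and Theorem \ref{finite} is proved. \qed

\begin{thebibliography}{99}

\bibitem{Art} M. Artin, \emph{Supersingular K3 surfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) 7 (1974), 543--567.

\bibitem{Bak} A. Baker, \emph{Imaginary quadratic fields with class number 2}, Ann. of Math. 94 (1971), 139--152.

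\bibitem{BO} P. Berthelot, A. Ogus, \emph{Notes on crystalline cohomology}, Princeton University Press, 1978.

\bibitem{BC} J. Borwein, K.-K. S. Choi, \emph{On the representations of $xy+yz+zx$}, Experiment. Math. 9 (2000), 153--158.

\bibitem{Cat} F. Catanese, \emph{Singularities of normal quartic surfaces I (char=2)}, arXiv:2106.09988.

\bibitem{CS2} F. Catanese, M. Sch\"utt, \emph{Singularities of normal quartic surfaces II (char=2)}, arXiv:2110.03078.

\bibitem{CS3} F. Catanese, M. Sch\"utt, \emph{Singularities of normal quartic surfaces III (char=2, non-supersingular)}, arXiv:2206.03295.

\bibitem{CoS} J. H. Conway, N. J. A. Sloane, \emph{Sphere packings, lattices and groups}, third edition, Springer, 1999.

\bibitem{Del} P. Deligne, \emph{Rel\`evement des surfaces K3 en caract\'eristique nulle}, Lecture Notes in Math. 868, Springer, 1981, 58--79.

\bibitem{DK} I. Dolgachev, S. Kond\=o, \emph{A supersingular K3 surface in characteristic 2 and the Leech lattice}, Int. Math. Res. Not. 2003, no. 1, 1--23.

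\bibitem{DK2} I. Dolgachev, S. Kond\=o, \emph{Desmic quartic surfaces in arbitrary characteristic}, preprint.

\bibitem{Fon} J.-M. Fontaine, \emph{Repr\'esentations $p$-adiques semi-stables}, Ast\'erisque 223 (1994), 113--184.

\bibitem{GK} G. van der Geer, T. Katsura, \emph{On a stratification of the moduli of K3 surfaces}, J. Eur. Math. Soc. 2 (2000), 259--290.

\bibitem{Huy} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem{Ill} L. Illusie, \emph{Complexe de de Rham--Witt et cohomologie cristalline}, Ann. Sci. \'Ecole Norm. Sup. (4) 12 (1979), 501--661.

\bibitem{IIK} K. Ito, T. Ito, T. Koshikawa, \emph{CM liftings of K3 surfaces over finite fields and their applications to the Tate conjecture}, Forum Math. Sigma 9 (2021), e29.

\bibitem{KKS} T. Katsura, S. Kond\=o, M. Sch\"utt, \emph{The 2-divisibility of divisors on K3 surfaces in characteristic 2}, arXiv:2410.14085.

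\bibitem{Katz} N. Katz, \emph{Algebraic solutions of differential equations ($p$-curvature and the Hodge filtration)}, Invent. Math. 18 (1972), 1--118.

\bibitem{KMP} W. Kim, K. Madapusi Pera, \emph{2-adic integral canonical models}, Forum Math. Sigma 4 (2016), e28.

\bibitem{Mau} D. Maulik, \emph{Supersingular K3 surfaces for large primes}, Duke Math. J. 163 (2014), 2357--2425.

\bibitem{Nik} V. V. Nikulin, \emph{On Kummer surfaces}, Math. USSR Izv. 9 (1975), 261--275.

\bibitem{Ogus} A. Ogus, \emph{Singularities of the height strata in the moduli of K3 surfaces}, in: Moduli of abelian varieties, Progr. Math. 195, Birkh\"auser, 2001, 325--343.

\bibitem{Pet} C. Peters, \emph{On the maximal number of du Val singularities for a K3 surface}, arXiv:2011.02808.

\bibitem{Rei} I. Reider, \emph{Vector bundles of rank 2 and linear systems on algebraic surfaces}, Ann. of Math. 127 (1988), 309--316.

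\bibitem{RS} A. N. Rudakov, I. R. Shafarevich, \emph{Surfaces of type K3 over fields of finite characteristic}, J. Soviet Math. 22 (1983), 1476--1533.

\bibitem{SD} B. Saint-Donat, \emph{Projective models of K-3 surfaces}, Amer. J. Math. 96 (1974), 602--639.

\bibitem{Shi} I. Shimada, \emph{Supersingular K3 surfaces in characteristic 2 as double covers of a projective plane}, Asian J. Math. 8 (2004), 531--586.

\bibitem{Sta} H. M. Stark, \emph{On complex quadratic fields with class-number two}, Math. Comp. 29 (1975), 289--302.

\bibitem{Tsu} T. Tsuji, \emph{$p$-adic \'etale cohomology and crystalline cohomology in the semi-stable reduction case}, Invent. Math. 137 (1999), 233--411.

\end{thebibliography}

\end{document}
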